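\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hb}{H_{\mathrm b}}
\newcommand{\Gf}{\Gamma^*_3}
\newcommand{\Gc}{\Gamma^\infty_3}

\title{The Entropy Region of Three Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entropy vectors of three random variables fill the Shannon cone, except for some points on its boundary. Describing these exceptions has been an open problem since the work of Zhang and Yeung in 1997. We settle whether it can be done by conditional information inequalities. The answer depends on the alphabets.

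For finite alphabets it cannot, even with countably many nonlinear inequalities. We exhibit a line segment on which a vector is entropic exactly when a certain parameter is rational. We also determine the three-dimensional face containing this segment, exactly in one coordinate and to within ten bits in the other two.

For countable alphabets it can, and we give a complete, computable sequence of conditional inequalities. For both kinds of alphabets we also prove a piecewise linear inequality whose only hypothesis is the independence of two of the variables.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Three random variables $X,Y,Z$ have seven joint entropies, which form their \emph{entropy vector}
\[
 \big(H(X),\,H(Y),\,H(Z),\,H(XY),\,H(XZ),\,H(YZ),\,H(XYZ)\big).
\]
Which vectors arise in this way? For two variables, the analogous question is answered by Shannon's inequalities. For three, Zhang and Yeung~\cite{ZY} showed that these inequalities give the closure of the set of entropy vectors, but not the set itself. Since then, the missing points have been sought one face of the Shannon cone at a time, by means of \emph{conditional} inequalities. This has been completed for the faces of dimension one and two. The general problem is recorded as open in \cite{TS} and in \cite[Section~3.4]{Csirmaz}.

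We show that, for finite alphabets, no countable list of conditional inequalities can finish the description. The obstruction appears on a face of dimension three. Measure entropy in bits, let $\Hb$ be the binary entropy function, and let $1/100\le p\le 1/64$. We prove that
\begin{equation}\label{segment}
 \big(7,\ 7,\ \Hb(p),\ 14,\ 7+\Hb(p),\ 7+\Hb(p),\ 14\big)
\end{equation}
\emph{is the entropy vector of three finitely valued random variables if and only if $p$ is rational}. Entropic and non-entropic points are therefore both dense in this segment, and Baire's theorem excludes every countable list of inequalities.

If countably infinite alphabets are allowed, all the vectors \eqref{segment} become entropic. In this setting we characterize the whole region, on all faces at once, by Shannon's inequalities together with one sequence of conditional inequalities and its permutations. Each member of the sequence is an optimization over alphabets of an explicit finite size. The characterization is computable, but we do not obtain a closed formula for the boundary.

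\paragraph{Previous work on the three-variable region.}
Zhang and Yeung~\cite{ZY} found that one extreme ray of the Shannon cone contains only a discrete set of entropic points. Up to symmetry, this ray lies in two faces of dimension two. They were determined by Mat\'u\v{s}~\cite{Matus06} and by Chen and Yeung~\cite{CY}. Inner and outer bounds on larger faces are given in \cite{HCG,TT,TS}; see also~\cite{injective}. Faces for four variables are studied in~\cite{LC}.

The work closest to ours is that of Ho, Chan, Grant and Uduwerelle~\cite{HCGU} on perfect secrecy. They proved that if $X,Y,Z$ are finitely valued and pairwise independent, and $Z$ is a function of $(X,Y)$, then the law of $Z$ is rational. The obvious construction for a rational law uses uniform variables modulo a common denominator. Its entropy grows with the denominator, so it reaches only finitely many laws within a bounded set of entropy vectors. Our main new ingredient is a construction whose entropy does not depend on the denominator.

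\paragraph{Outline of this work.}
Section~\ref{background} introduces coordinates on the Shannon cone and reduces the problem to three of its facets.

Section~\ref{finite} treats the face containing \eqref{segment} (Theorems~\ref{face} and~\ref{window}), and derives the negative answer for finite alphabets (Corollary~\ref{nolist}).

Section~\ref{countable} gives the characterization for countable alphabets (Theorem~\ref{complete}).

Section~\ref{explicit} proves a closed-form inequality valid on a whole facet (Theorem~\ref{ineq}), and ends with some open questions.

\section{Background: entropy vectors}\label{background}

\paragraph{Alphabets and regions.}
Logarithms are in base $2$. We write $(X,Y,Z)$ or $(X_1,X_2,X_3)$ for a triple of discrete random variables. Some authors require finite alphabets~\cite{Csirmaz,LC}, and others only finite entropies~\cite{Li}, so we keep the two notions apart.

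\begin{definition}
 We denote by $\Gamma_n^*$ the set of entropy vectors of $n$ random variables with finite alphabets, and by $\Gamma_n^\infty$ the corresponding set for countable alphabets and finite entropies. The \emph{Shannon cone} $\Gamma_n$ is the set of vectors satisfying Shannon's inequalities.
\end{definition}

\paragraph{Coordinates.}
For $\{i,j,k\}=\{1,2,3\}$, set
\begin{gather*}
 a_i=H(X_i|X_jX_k),\qquad b_{ij}=I(X_i;X_j),\\
 u=I(X_i;X_j|X_k)-I(X_i;X_j).
\end{gather*}
The last quantity is the same for all orderings of the indices. These seven linear functions are coordinates on $\R^7$, since
\begin{equation}\label{coords}
\begin{aligned}
 H(X_i)&=a_i+b_{ij}+b_{ik}+u,\\
 H(X_iX_j)&=a_i+a_j+b_{12}+b_{13}+b_{23}+2u,\\
 H(X_1X_2X_3)&=a_1+a_2+a_3+b_{12}+b_{13}+b_{23}+2u .
\end{aligned}
\end{equation}
The cone $\Gamma_3$ is given by the nine inequalities $a_i\ge0$, $b_{ij}\ge0$ and $b_{ij}+u\ge0$. We call the six coordinates $a_i,b_{ij}$ the \emph{defects}. We denote by $F_{ij}$ the facet of $\Gamma_3$ on which $b_{ij}=0$. It is the nonnegative orthant in the remaining six coordinates.

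\paragraph{Defects as divergences.}
Every defect is a relative entropy. For $b_{ij}$, it compares the joint law of $(X_i,X_j)$ with the product of its marginals. For a conditional entropy, it compares an exact copy of a variable with a conditionally independent one \cite[Section~4.4]{Perrone}:
\begin{equation}\label{copy}
 H(X|V)=D\left(P(x,v)\,1_{x=x'}\ \middle\|\ \frac{P(x,v)\,P(x',v)}{P(v)}\right).
\end{equation}
Here both arguments are laws in $(x,x',v)$, and the fraction is zero when $P(v)=0$.

\paragraph{The points which are known to be entropic.}
The next two facts are standard \cite{ZY,Matus07,CY}. We recall their proofs in our coordinates.

\begin{lemma}[Padding]\label{padding}
 Let $g\in\Gf$ and $h\in\R^7$. If $u(h)=u(g)$, and $d(h)\ge d(g)$ for every defect $d$, then $h\in\Gf$. The same holds for $\Gc$.
\end{lemma}
\begin{proof}
 Entropy vectors add when independent triples are joined componentwise. Take a new independent, finitely valued variable of entropy $c$. Appending it to $X_i$ increases $a_i$ by $c$. Appending it to both $X_i$ and $X_j$ increases $b_{ij}$ by $c$. In both cases no other coordinate changes.
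\end{proof}

\begin{proposition}\label{offfacets}
 Every $h\in\Gamma_3\setminus(F_{12}\cup F_{13}\cup F_{23})$ belongs to $\Gf$.
\end{proposition}
\begin{proof}
 If $u(h)\le0$, take $X=Y=Z$ with entropy $-u(h)$, and apply Lemma~\ref{padding}.

 If $u(h)>0$, consider the following triple. With probability $\delta$, the variables $X,Y$ are independent and uniform on $\Z_k$, and $Z=X+Y$. Otherwise all three equal a new symbol. This triple has $a_i=0$, $b_{ij}=\Hb(\delta)$ and $u=\delta\log k-\Hb(\delta)$. Fix $\delta_0\in(0,1/2]$ with $\Hb(\delta_0)\le\min b_{ij}(h)$, and then $k$ with $\delta_0\log k-\Hb(\delta_0)>u(h)$. By continuity, some $\delta<\delta_0$ gives $u=u(h)$, and we can pad again.
\end{proof}

The problem is therefore confined to the facets $F_{ij}$, where two of the variables are independent.

\section{Finite alphabets}\label{finite}

\begin{definition}
 A \emph{lottery} for a law $q$ is a triple $(X,Y,Z)$ of pairwise independent variables with finite entropies, such that $Z$ is a function of $(X,Y)$ and has law $q$. We call the lottery \emph{finite} if its alphabets are finite.
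\end{definition}

One can think of two players who choose $X$ and $Y$ independently, in such a way that neither can bias the outcome alone. These are the \emph{jointly controlled lotteries} of game theory~\cite{AM}.

Lotteries are precisely the triples whose entropy vector lies on the three-dimensional face $a_3=b_{12}=b_{13}=b_{23}=0$. The points of this face are
\[
 \lambda(s,t,u)=(s,\ t,\ u,\ s+t,\ s+u,\ t+u,\ s+t),\qquad s,t\ge u\ge0 .
\]
For a finitely supported law $q$, we write $q_{\min}$ for its least positive probability, and we call $q$ \emph{rational} if all its probabilities are rational.

\begin{theorem}\label{face}
 Let $s,t\ge u\ge0$.
 \begin{enumerate}
  \item If $\lambda(s,t,u)\in\Gf$, there is a finitely supported rational law $q$ with $H(q)=u$ and $\log(1/q_{\min})\le\min(s,t)$.
  \item If there is a finitely supported rational law $q$ with $H(q)=u$ and $\log(1/q_{\min})+10\le\min(s,t)$, then $\lambda(s,t,u)\in\Gf$.
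 \end{enumerate}
 Both statements hold for $\Gc$ if the word ``rational'' is deleted.
\end{theorem}

On a part of the face with nonempty interior, we have an exact answer.

\begin{theorem}\label{window}
 Let $0<p<1/21$, and suppose that
 \[
  \log\frac1p+21p\ \le\ \min(s,t)\ \le\ \log\frac1p+1 .
 \]
 Then $\lambda(s,t,\Hb(p))$ belongs to $\Gc$. It belongs to $\Gf$ if and only if $p$ is rational.
\end{theorem}

This applies to \eqref{segment}. Indeed, for $1/100\le p\le1/64$,
\[
 \log\frac1p+21p\le\log100+\frac{21}{64}<7\le\log\frac1p+1 .
\]
We prove both theorems in Section~\ref{proofs}, after establishing the necessary conditions and the constructions separately.

\subsection{Necessary conditions}

Bounds of the following kind go back to \cite{HCGU}, and part (ii) is their Theorem~9. We include a proof for completeness.

\begin{lemma}\label{necessary}
 Let $(X,Y,Z)$ be a lottery for $q$.
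 \begin{enumerate}
  \item The law $q$ is finitely supported, and $H(X),H(Y)\ge\log(1/q_{\min})$.
  \item If the lottery is finite, then $q$ is rational.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Discard the symbols of probability zero, and write $Z=f(X,Y)$. Fix $x$ and $z$. As $X$ and $Z$ are independent, there is a $y$ with $f(x,y)=z$. The other two independence relations give
 \[
  q(z)=P(Z=z|Y=y)\ge P(X=x|Y=y)=P(X=x).
 \]
 This proves (i) for $X$, and the case of $Y$ is symmetric.

 For (ii), fix $z$, let $A$ be the matrix with entries $1_{f(x,y)=z}$, and let $\mu,\nu$ be the laws of $X,Y$. Then $A\nu=q(z)\mathbf1$ and $\mu^{\mathsf T}A=q(z)\mathbf1^{\mathsf T}$. The system $Aw=\mathbf1$ has integer coefficients and a real solution, so it has a rational solution $w$. We get
 \begin{equation}\label{value}
  1=\mu^{\mathsf T}Aw=q(z)\sum_yw_y ,
 \end{equation}
 and so $q(z)$ is rational.
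\end{proof}

\subsection{Lotteries of bounded entropy}

The conditions of Lemma~\ref{necessary} are also sufficient, up to an absolute constant.

\begin{proposition}\label{cost}
 Every finitely supported law $q$ has a lottery with
 \[
  H(X)=H(Y)\le\log(1/q_{\min})+10 .
 \]
 If $q$ is rational, the lottery can be chosen finite.
\end{proposition}

In the language of \cite{HCGU}, the variables $Z$, $X$ and $Y$ are the message, the key and the ciphertext of a perfectly secret cipher with no excess key consumption. The proposition determines the least key entropy of such a cipher to within ten bits.

The proof rests on the following lemma, in which a single law of bounded entropy serves many biases at once.

\begin{lemma}\label{universal}
 Let $\Theta$ be either the interval $[1/3,2/3]$ or a finite set of rational numbers in it. There is a discrete law $\mu$ with $H(\mu)\le8$, finitely supported in the second case, with the following property. If $X$ and $Y$ are independent with law $\mu$, then for every $\theta\in\Theta$ there is a $\{0,1\}$-valued function $f_\theta$ such that
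 \[
  \E[f_\theta(X,Y)|X]=\E[f_\theta(X,Y)|Y]=\theta .
 \]
\end{lemma}

The idea is to round the cumulative sums of a table instead of its entries, as in error diffusion~\cite{FS}. The rounding errors then telescope along every row and every column.

\begin{proof}[Proof of Lemma~\ref{universal}]
 We first choose a law $\pi=(\pi_1,\pi_2,\dots)$ with
 \begin{equation}\label{halving}
  \pi_{i-1}/\pi_i\in\{1,2\}\quad\text{for }i\ge2,\qquad H(\pi)\le4 .
 \end{equation}
 In the first case take $\pi_i=2^{-i}$, which has entropy $2$.

 In the second case let $Q$ be a common denominator of the elements of $\Theta$. We can write
 \[
  Q=\sum_{\ell=0}^L\beta_\ell\,2^{L-\ell},\qquad\beta_\ell\in\{1,2\}.
 \]
 (Delete the leading binary digit of $Q+1$, and add one to each remaining digit.) Let $\pi_1\ge\dots\ge\pi_N$ list each number $2^{L-\ell}/Q$ exactly $\beta_\ell$ times. Then $\pi_N=1/Q$, and $\pi_1>1/4$ because $Q<2^{L+2}$. Moreover,
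 \begin{align*}
  H(\pi)&=\log\frac1{\pi_1}+2+\pi_1\sum_{\ell=0}^L(\ell-2)\,\beta_\ell\,2^{-\ell}\\
  &\le4+\pi_1\Big(-2+2\sum_{\ell\ge3}(\ell-2)\,2^{-\ell}\Big)=4-\pi_1 .
 \end{align*}
 So \eqref{halving} holds in both cases.

 Let $c_0=0$ and $c_i=\pi_1+\dots+\pi_i$. By \eqref{halving}, $c_i/\pi_i$ is an integer. Given $\theta\in\Theta$, define
 \[
  T_{ij}=\frac{\pi_i\pi_j}{16}\left\lfloor\frac{16\,\theta\,c_ic_j}{\pi_i\pi_j}\right\rfloor\quad\text{for }i,j\ge1,\qquad T_{i0}=T_{0j}=0,
 \]
 and
 \[
  k_{ij}=\frac{16}{\pi_i\pi_j}\big(T_{ij}-T_{i-1,j}-T_{i,j-1}+T_{i-1,j-1}\big).
 \]
 The numbers $k_{ij}$ are symmetric in $i,j$, and they are integers by \eqref{halving}. The rounding errors $e_{ij}=\theta c_ic_j-T_{ij}$ lie in $[0,\pi_i\pi_j/16)$ for $i,j\ge1$, and vanish if $i=0$ or $j=0$. Hence
 \[
  k_{ij}-16\theta=\frac{16}{\pi_i\pi_j}\big(e_{i-1,j}+e_{i,j-1}-e_{ij}-e_{i-1,j-1}\big)\in[-5,4].
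 \]
 Since $1/3\le\theta\le2/3$, it follows that $0\le k_{ij}\le16$.

 Summing along a row, we get
 \begin{equation}\label{telescope}
  \sum_{j=1}^m\pi_j\frac{k_{ij}}{16}=\frac{T_{im}-T_{i-1,m}}{\pi_i}=\theta c_m-\frac{e_{im}-e_{i-1,m}}{\pi_i}.
 \end{equation}
 In the first case, the right-hand side tends to $\theta$ as $m\to\infty$. In the second case, $c_N=1$, and both $c_i/\pi_i$ and $\theta/\pi_N=\theta Q$ are integers. Therefore $e_{iN}=0$ for all $i$, and \eqref{telescope} equals $\theta$ at $m=N$. In either case,
 \begin{equation}\label{rows}
  \sum_j\pi_j\frac{k_{ij}}{16}=\theta\qquad\text{for every }i.
 \end{equation}

 Now let $\mu$ be the product of $\pi$ with the uniform law on $\{0,\dots,15\}$. It does not depend on $\theta$, and $H(\mu)\le8$. Set
 \[
  f_\theta\big((i,v),(j,w)\big)=\begin{cases}1&\text{if }(v+w)\bmod16<k_{ij},\\0&\text{otherwise.}\end{cases}
 \]
 The conditional expectation of $f_\theta(X,Y)$ given $X=(i,v)$ is the left-hand side of \eqref{rows}. By symmetry, the same holds given $Y$.
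\end{proof}

\begin{proof}[Proof of Proposition~\ref{cost}]
 Write $q=(q_1,\dots,q_m)$ with positive entries. Let
 \[
  N=\lceil3/q_{\min}\rceil\le4/q_{\min},\qquad t_z=N(q_1+\dots+q_z)\quad(0\le z\le m).
 \]
 The intervals $[t_{z-1},t_z)$ partition $[0,N)$, and each has length at least $3$. So the sets
 \[
  B_z=\{\lfloor t_z\rfloor-1,\ \lfloor t_z\rfloor,\ \lfloor t_z\rfloor+1\},\qquad1\le z<m,
 \]
 are disjoint subsets of $\{0,\dots,N-1\}$. Put $\theta_z=(1+t_z-\lfloor t_z\rfloor)/3\in[1/3,2/3]$. Take $\mu$ from Lemma~\ref{universal} for these biases. If $q$ is rational, so are the $\theta_z$, and we take $\mu$ finitely supported.

 Let $X=(X',X'')$ and $Y=(Y',Y'')$ have four independent components, with $X',Y'$ uniform on $\Z_N$ and $X'',Y''$ of law $\mu$. Put $S=(X'+Y')\bmod N$, and define $Z$ as follows.
 \begin{itemize}
  \item If $S\in B_z$, set $Z=z$ when $f_{\theta_z}(X'',Y'')=1$, and $Z=z+1$ otherwise.
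  \item If $S$ lies in none of the sets $B_z$, then $[S,S+1)$ is contained in a single interval $[t_{z-1},t_z)$. Set $Z=z$.
 \end{itemize}

 Given $X$, the variable $S$ is uniform and independent of $Y''$. So the event $S\in B_z$ contributes probability $3\theta_z/N$ to the outcome $z$, and $3(1-\theta_z)/N$ to the outcome $z+1$. The numbers $3\theta_z$ and $3(1-\theta_z)$ are the lengths of the parts of $[\lfloor t_z\rfloor-1,\lfloor t_z\rfloor+2)$ to the left and to the right of $t_z$. Adding all contributions, we find
 \[
  P(Z=z|X)=(t_z-t_{z-1})/N=q_z .
 \]
 The same holds given $Y$, so we have a lottery for $q$. Finally, $H(X)=H(Y)\le\log N+8$.
\end{proof}

\subsection{The entropic points of the face}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{face}]
 Part (i) follows from Lemma~\ref{necessary}. For (ii), take the lottery of Proposition~\ref{cost}, and increase $a_1$ and $a_2$ by Lemma~\ref{padding}.
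\end{proof}

\begin{proof}[Proof of Theorem~\ref{window}]
 Write $1/p=\ell+r$, where $\ell$ is an integer and $2\le r<3$. Take $\mu$ and $f_\theta$ from Lemma~\ref{universal} for $\theta=1/r$, with $\mu$ finitely supported if $p$ is rational.

 Let $X$ take each of $\ell$ new symbols with probability $p$, and let it be drawn from $\mu$ with the remaining probability $rp$. Let $Y$ be an independent copy. If both are drawn from $\mu$, set $Z=f_\theta(X,Y)$. Otherwise set $Z=1_{X=Y}$. Given any value of $X$, or any value of $Y$, the probability of $Z=1$ is $p$, since $rp\theta=p$. So we have a lottery with $H(Z)=\Hb(p)$, and
 \[
  H(X)=H(Y)=\log\frac1p+rp\,\big(H(\mu)-\log r\big)\le\log\frac1p+21p .
 \]
 By padding, $\lambda(s,t,\Hb(p))$ lies in $\Gc$, and in $\Gf$ if $p$ is rational.

 Conversely, suppose that this vector comes from a finite lottery for a law $q$. By Lemma~\ref{necessary}, $q$ is rational and $q_{\min}\ge p/2$. Assume that $q$ has at least three atoms. Its largest atom $\alpha$ is then at most $1-p$. If $\alpha\ge1/2$, we get $H(q)>\Hb(\alpha)\ge\Hb(p)$. If $\alpha<1/2$, we get $H(q)>1\ge\Hb(p)$. Both contradict $H(q)=\Hb(p)$. Therefore $q$ has two atoms, which must be $p$ and $1-p$. Hence $p$ is rational.
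\end{proof}

\subsection{Consequences for information inequalities}

We allow a very general notion of inequality.

\begin{definition}\label{defcond}
 A \emph{conditional inequality} in $n$ variables is a finite Boolean combination of statements $\varphi(h)\ge0$, where each $\varphi:\R^{2^n-1}\to\R$ is continuous.
\end{definition}

This includes every implication from finitely many equalities to an inequality, whether linear or not. Constraints with integer parts are countable families of this kind. For example, on the face where $b_{12}$ is the only defect allowed to be positive, Mat\'u\v{s}'s characterization~\cite{Matus06} is $u+b_{12}\ge\log\lceil2^u\rceil$. It is the conjunction over $k\ge1$ of the implications
\[
 u>\log k\quad\Longrightarrow\quad u+b_{12}\ge\log(k+1).
\]
The characterizations in \cite{ZY,CY} can be written in this form too.

\begin{corollary}\label{nolist}
 For every $n\ge3$, the following hold.
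 \begin{enumerate}
  \item The region $\Gamma_n^*$ is not a $G_\delta$ set. In particular, it is not the solution set of any countable family of conditional inequalities.
  \item There is a bounded subset of $\Gamma_n^*$ whose points cannot all be realized on alphabets of one fixed finite size.
  \item $\Gamma_n^*\ne\Gamma_n^\infty$.
 \end{enumerate}
\end{corollary}
\begin{proof}
 Extend the vectors \eqref{segment} to $n$ variables by adding variables of entropy zero. This gives a continuous map from $[1/100,1/64]$ into $\Gamma_n^\infty$, under which the preimage of $\Gamma_n^*$ is the set of rational points. This proves (iii).

 By Baire's theorem, the rational points of an interval do not form a $G_\delta$ set, so $\Gamma_n^*$ is not $G_\delta$ either. On the other hand, finite Boolean combinations of closed subsets of Euclidean space are $G_\delta$, and so are their countable intersections. This proves (i).

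 For (ii), there are finitely many zero-one matrices of bounded size, and by \eqref{value} each gives at most one value of $p$.
\end{proof}

The bound $n\ge3$ is optimal, since for $n\le2$ both regions equal the Shannon cone.

\section{Countable alphabets}\label{countable}

We now show that $\Gc$ does have a complete list of conditional inequalities.

\begin{definition}
 For $n\ge2$, let $K_n$ be the compact set of entropy vectors of triples on alphabets of size $2^{n^2}+1$ in which $X$ and $Y$ are independent. For $h\in\R^7$, set
 \[
  \rho_n^{12}(h)=\min_{g\in K_n}\ \max\Big\{|u(g)-u(h)|,\ \max_d\big(d(g)-d(h)\big)\Big\},
 \]
 where $d$ ranges over the defects. Define $\rho_n^{13}$ and $\rho_n^{23}$ by permuting the variables.
\end{definition}

Each of these functions is Lipschitz, and can be computed to any accuracy by searching a finite grid of distributions. We write $h_{123}$ for the last entry of $h$, corresponding to $H(XYZ)$.

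\begin{theorem}\label{complete}
 A vector $h$ belongs to $\Gc$ if and only if $h\in\Gamma_3$ and, for every pair $\{i,j\}$ and every $n\ge2$,
 \begin{equation}\label{list}
  b_{ij}(h)=0\quad\Longrightarrow\quad\rho_n^{ij}(h)\le5\,(h_{123}+1)^2\,\frac{\log n}{n}.
 \end{equation}
\end{theorem}

The reason can be seen from the proof of Proposition~\ref{offfacets}. There, a rare event carried a fixed amount of $u$, because all three variables had large entropy on it simultaneously. Independence of $X$ and $Y$ prevents this. Rare events can still carry part of the defects, but that part can be restored by padding. The next two lemmas make this precise.

\subsection{Truncation and compactness}

\begin{lemma}\label{truncation}
 Let $h$ be the entropy vector of a triple with countable alphabets and finite entropies, in which $X$ and $Y$ are independent. Then $\rho_n^{12}(h)\le5(h_{123}+1)^2(\log n)/n$ for all $n\ge2$.
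\end{lemma}
\begin{proof}
 Put $M=h_{123}$, and consider the events
 \[
  A=\{P_X(X)\ge2^{-n}\},\quad B=\{P_Y(Y)\ge2^{-n}\},\quad C=\{P_Z(Z)\ge2^{-n^2}\}.
 \]
 By Markov's inequality, $P(A^c),P(B^c)\le M/n$ and $P(C^c)\le M/n^2$. Partition the probability space into
 \[
  E_0=A\cap B\cap C,\quad E_1=A^c,\quad E_2=A\cap B^c,\quad E_3=A\cap B\cap C^c .
 \]
 Let $X'=X$ on $A$, let $Y'=Y$ on $B$, and let $Z'=Z$ on $E_0$. Outside the respective event, each primed variable equals a new symbol. Then $X'$ and $Y'$ are independent, and the entropy vector $g$ of $(X',Y',Z')$ lies in $K_n$.

 Let $J$ be the index of the event $E_j$ which occurs, and let $\delta=P(J\ne0)\le3M/n$. Gibbs' inequality gives $\Hb(\delta)\le\delta\log n+\log(1+1/n)$, so
 \begin{equation}\label{HJ}
  H(J)\le\Hb(\delta)+\delta\log3\le\frac{3M\log n+5M+2}{n}.
 \end{equation}
 By independence, the law of $Y$ given $E_1$ is that of $Y$, and the law of $X$ given $E_2$ is its law given $A$. Also $P(A)H(X|A)\le H(X)$, and $X$ takes at most $2^n$ values on $E_3$. Therefore
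 \begin{equation}\label{rare}
 \begin{gathered}
  P(E_1)\,H(Y|E_1)\le\frac{M^2}n,\qquad P(E_2)\,H(X|E_2)\le\frac{M^2}n,\\
  P(E_3)\,H(X|E_3)\le\frac Mn .
 \end{gathered}
 \end{equation}
 (Terms conditioned on null events are zero.) As $X'$ is constant on $E_1$, we obtain
 \begin{equation}\label{R}
  R:=\delta\,H(X'|E_0^c)\le\delta\log3+\frac{M^2+M}{n}\le\frac{M^2+6M}{n}.
 \end{equation}

 We compare the defects first. The variable $Z'$ is a function of $(Z,J)$, and it reveals whether $E_0$ occurred. Hence
 \begin{align*}
  I(X';Z')&\le I(X;Z)+H(J),\\
  H(X'|Y'Z')&\le P(E_0)\,H(X|YZ,E_0)+R\le H(X|YZ)+R .
 \end{align*}
 The construction of the primed triple is symmetric in $X$ and $Y$, so the same numerical error bounds hold for $b_{23}$ and $a_2$. Next, $(X',Y')$ reveals whether $A\cap B$ occurred. On that event it equals $(X,Y)$ and $Z'$ is a function of $Z$, while outside it $Z'$ is constant. Thus $H(Z'|X'Y')\le H(Z|XY)$.

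 It remains to compare $u$. Let $v=P(E_0)\,I(X;Y|Z,E_0)$. By \eqref{R} and \eqref{rare},
 \[
  0\le I(X';Y'|Z')-v\le R,\qquad0\le I(X;Y|ZJ)-v\le\frac{2M^2+M}{n}.
 \]
 Moreover, the difference $I(X;Y|ZJ)-I(X;Y|Z)=I(X;J|YZ)-I(X;J|Z)$ has absolute value at most $H(J)$.

 Altogether, $|u(g)-u(h)|$ and all the differences $d(g)-d(h)$ are at most
 \[
  \frac{3M\log n+5M+2}{n}+\frac{2M^2+6M}{n}\le(2M^2+14M+2)\,\frac{\log n}{n}.
 \]
 Since $2M^2+14M+2\le5(M+1)^2$, the lemma follows.
\end{proof}

\begin{lemma}\label{compactness}
 Every bounded sequence in $\Gc\cap F_{12}$ has a subsequence $(g_m)$ for which some $g\in\Gc\cap F_{12}$ satisfies
 \[
  u(g)=\lim_m u(g_m),\qquad d(g)\le\liminf_m d(g_m)\quad\text{for every defect }d.
 \]
\end{lemma}
\begin{proof}
 Choose laws $P_m$ realizing the sequence, with joint entropies at most $M$. Label each alphabet by positive integers, in order of decreasing probability. Then $P_m(X=x)\le1/x$, so that
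 \begin{equation}\label{tight}
  P_m(X>k)\le M/\log k\qquad(k\ge2),
 \end{equation}
 and similarly for $Y$ and $Z$. The laws are therefore tight. A subsequence converges pointwise, and hence in total variation, to a law $P$. Under $P$ the variables $X$ and $Y$ are independent, \eqref{tight} holds, and $H(XYZ)\le M$ by Fatou's lemma. Let $g$ be the entropy vector of $P$.

 Each defect is a relative entropy between two laws whose entries depend continuously on the joint law. For the second law in \eqref{copy}, continuity at $P(v)=0$ holds because the entry is bounded by $P(v)$. A relative entropy $D(\alpha\|\beta)$ is the sum of the nonnegative, lower semicontinuous terms $\alpha\log(\alpha/\beta)+(\beta-\alpha)\log e$. So Fatou's lemma gives the claim about the defects.

 For $u=I(X;Y|Z)$, put $X^{(k)}=\min(X,k+1)$. Under each $P_m$, and under $P$, the chain rule and independence give
 \begin{equation}\label{uniform}
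  0\le u-I(X^{(k)};Y|Z)=I(X;Y|ZX^{(k)})\le\Pr(X>k)\,H(Y)\le\frac{M^2}{\log k}.
 \end{equation}
 Now fix $k$, and let $V$ be either $Z$ or $(Y,Z)$. Each term of
 \[
  H(X^{(k)}|V)=\sum_v\Pr(V=v)\,H(X^{(k)}|V=v)
 \]
 is continuous in the law, and lies between $0$ and $\Pr(V=v)\log(k+1)$. By tightness, the sum converges along our subsequence. So does $I(X^{(k)};Y|Z)$, which is the difference of the two sums. Since \eqref{uniform} is uniform in $m$, we conclude that $u(g_m)\to u(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
 Necessity follows from Shannon's inequalities and Lemma~\ref{truncation}.

 Conversely, let $h\in\Gamma_3$ satisfy \eqref{list}. By Proposition~\ref{offfacets} and symmetry, we may assume $h\in F_{12}$. Choose $g_n\in K_n$ attaining $\rho_n^{12}(h)$. Then $u(g_n)\to u(h)$, and $\limsup d(g_n)\le d(h)$ for every defect. In particular the sequence is bounded, by \eqref{coords}. Lemma~\ref{compactness} gives $g\in\Gc$ with $u(g)=u(h)$ and $d(g)\le d(h)$ for every defect. By Lemma~\ref{padding}, $h\in\Gc$.
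\end{proof}

\subsection{Comparing the two regions}

\begin{corollary}\label{compare}
 The set $\Gc\cap F_{12}$ is the closure of $\Gf\cap F_{12}$. The two sets have the same interior in the hyperplane $b_{12}=0$.
\end{corollary}
\begin{proof}
 The first set is closed by Lemmas~\ref{compactness} and~\ref{padding}. The second is dense in it by Lemmas~\ref{truncation} and~\ref{padding}.

 Use the maximum norm in the six coordinates of the hyperplane. Suppose that the closed ball of radius $2\eta>0$ around $h$ lies in $\Gc$. Let $r_\delta$ be the entropy vector of two independent Bernoulli$(\delta)$ bits and their sum modulo $2$. It is continuous in $\delta$, with $r_0=0$ and $u(r_\delta)>0$ for $0<\delta<1$. Choose a small $\delta_0>0$ such that $\|r_\delta\|\le\eta$ for $\delta\le\delta_0$, and put $\gamma=u(r_{\delta_0})$.

 Starting from $h$, decrease $u$ by $\gamma/2$ and the five defects by $2\eta$. By density, some $g\in\Gf\cap F_{12}$ is within $\gamma/2$ of the resulting point. Then $0\le u(h)-u(g)\le\gamma$, so $u(g+r_\delta)=u(h)$ for some $\delta\le\delta_0$. The defects of $g+r_\delta$ are at most those of $h$, and padding gives $h\in\Gf$.
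\end{proof}

\section{An inequality on the whole facet}\label{explicit}

The constraints in \cite{ZY,Matus06,CY,HCGU} assume that at least three defects vanish. Here is a piecewise linear constraint which assumes only $b_{12}=0$, and which holds for both kinds of alphabets.

\begin{theorem}\label{ineq}
 Let $X,Y,Z$ be discrete with finite entropies. If $X$ and $Y$ are independent, then
 \[
  \min_{k\in\{1,2,\dots\}}\big|I(X;Y|Z)-\log k\big|\ \le\ 16\,\big(H(X)+H(Y)-2I(X;Y|Z)\big).
 \]
\end{theorem}

The right-hand side is $16(a_1+a_2+b_{13}+b_{23})$. When it vanishes, we recover the condition $u=\log k$ of \cite{ZY,CY}. We need some elementary properties of the functions
\[
 \phi(w)=e^{-w}-1+w,\qquad\psi(w)=\phi(|w|).
\]

\begin{lemma}\label{psi}
 The function $\psi$ is convex, and for all real $v,w$,
 \begin{enumerate}
  \item $\psi(v-w)\le2\phi(v)+2\phi(w)$;
  \item $-2e\,\psi(v)\le e^v\,1_{v\le1}-1-v\le2\psi(v)$.
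 \end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{psi}]
 The function $\phi$ is convex and increasing on $[0,\infty)$, so $\psi$ is convex. The ratio
 \[
  \phi(w)/w^2=\int_0^1(1-t)\,e^{-tw}\,dt
 \]
 is decreasing on $\R$. Hence $\psi\le\phi$ and $\psi(2w)\le4\psi(w)$. Together with convexity, this gives (i).

 For $v\le0$, the middle term of (ii) equals $\psi(v)$. For $0<v\le1$ it equals $\phi(-v)$, and the same monotonicity gives
 \[
  \phi(-v)/\phi(v)\le\phi(-1)/\phi(1)=e(e-2)<2 .
 \]
 For $v>1$, convexity gives $\psi(v)\ge v/e$, so that $1+v\le2e\,\psi(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineq}]
 The statement does not depend on the base of the logarithm, so in this proof we use natural logarithms. Put $u=I(X;Y|Z)$ and
 \[
  \varepsilon_1=H(X)-u,\qquad\varepsilon_2=H(Y)-u,\qquad\varepsilon=\varepsilon_1+\varepsilon_2 .
 \]
 By symmetry, assume $\varepsilon_1\ge\varepsilon_2\ge0$. The minimum in the statement is at most $(\ln2)/2<16/40$, so we may also assume $\varepsilon\le1/40$.

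 Consider the random variables
 \[
  W_1=\ln\frac{P(X|Z)}{P(X)\,P(X|YZ)},\qquad W_2=\ln\frac{P(Y|Z)}{P(Y)\,P(Y|XZ)} .
 \]
 We have $\E W_1=\varepsilon_1$ and $\E e^{-W_1}\le\E[P(X)/P(X|Z)]\le1$. Therefore $\E\phi(W_1)\le\varepsilon_1$, and likewise $\E\phi(W_2)\le\varepsilon_2$. By Bayes' rule,
 \[
  W_1-W_2=-\ln P(X)+\ln P(Y).
 \]
 As $X$ and $Y$ are independent, the conditional expectation of this difference given $X$ is $V=-\ln P(X)-H(Y)$. Jensen's inequality and Lemma~\ref{psi}(i) give
 \[
  \E\psi(V)\le2\varepsilon,\qquad\text{while}\qquad\E V=\varepsilon_1-\varepsilon_2\ge0 .
 \]

 Let $k$ be the number of values $x$ with $P(x)\ge e^{-H(Y)-1}$. Then $\E[e^V1_{V\le1}]=k\,e^{-H(Y)}$, and Lemma~\ref{psi}(ii) gives
 \[
  1-11\varepsilon\le k\,e^{-H(Y)}\le1+\varepsilon_1-\varepsilon_2+4\varepsilon .
 \]
 In particular $k\ge1$. Taking logarithms and using $H(Y)=u+\varepsilon_2$, we get
 \[
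  -16\varepsilon\le-\frac{11\varepsilon}{1-11\varepsilon}\le\ln k-u\le5\varepsilon .\qedhere
 \]
\end{proof}

\begin{corollary}
 The relative interior of a face of $\Gamma_3$ contains a non-entropic point if and only if the face lies in some $F_{ij}$ and $u$ is not identically zero on it. This holds for both $\Gf$ and $\Gc$.
\end{corollary}
\begin{proof}
 If the face lies in no $F_{ij}$, its relative interior is entropic by Proposition~\ref{offfacets}. If $u=0$ on the face, it is entropic by padding the zero vector. In the remaining case it is a coordinate face of the orthant $F_{ij}$. Its relative interior then contains points with $u=1/2$ and arbitrarily small defects, and these violate Theorem~\ref{ineq}.
\end{proof}

\subsection{Future work: the shape of the boundary}

Theorem~\ref{complete} determines $\Gc$, but gives little information about the regularity of its boundary. Even for lotteries, Theorem~\ref{face} leaves a strip of width ten bits without a closed-form description.

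\begin{question}
 What is the best constant in Proposition~\ref{cost}? On countable alphabets, is the least value of $\max(H(X),H(Y))$ over lotteries for the Bernoulli$(p)$ law a piecewise analytic function of $p$?
\end{question}

By Corollary~\ref{compare}, the two regions can differ only on the relative boundaries of the sets $\Gc\cap F_{ij}$. These boundaries include the entropic parts of all the smaller faces of $F_{ij}$, and we have compared the two regions on only one of them.

\begin{question}
 Do $\Gf$ and $\Gc$ differ anywhere outside the face of lotteries and its two permutations?
\end{question}

\end{document}
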